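# Stealth decaying spin-1 dark matter above the electron threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-1 dark matter that is frozen in by a heavy charged lepton, with no imposed stabilizing symmetry, has been confined to masses below $2m_e$. We remove this ceiling in the renormalizable theory of a feebly gauged SU(2)$_X$ with one Higgs doublet and one doublet of vector-like leptons, where gauge invariance forbids kinetic mixing. The abundance is set by Compton scattering and pair annihilation of the heavy leptons, and we obtain the leading-order yield in closed form. The heavy leptons decay at first order in a small mixing angle, and the dark matter only at second order. Its lifetime is therefore proportional to the product of the two heavy-lepton lifetimes, with a coefficient independent of the dark matter mass. For 2 TeV leptons, every mass from $2m_e$ to 2 TeV gives the observed abundance with a lifetime above $10^{30}$ s and standard nucleosynthesis. Heavier leptons extend the range to $10^9$ GeV. Above a few GeV, Planck-suppressed operators must have small coefficients.

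## 1 Introduction

Dark matter (DM) need not be exactly stable. If it is produced by freeze-in [2,3], its couplings are feeble, and it is natural to ask whether they alone can explain its longevity. For vector DM (VDM) this is difficult, because the coupling that produces a vector usually also makes it decay. Freeze-in through kinetic mixing is essentially excluded [4,5], and direct couplings to Standard Model (SM) currents face the same problem [6].

Delaunay, Ma and Soreq [1] found a renormalizable way out. Their U(1)$_X$ vector is produced in decays of a heavy vector-like lepton $E$ and couples to electron pairs only at second order in a mixing angle. It is viable from about 5 keV to 1 MeV, where the decay to $e^+e^-$ opens. A time-dependent kinetic mixing [7] also works below this threshold. Dimension-five dipole couplings [8] can go beyond it, but only up to $2m_\tau\approx3.6$ GeV, and their yield depends on the reheating temperature.

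Heavier VDM is known in other settings. A hidden SU(2) broken by a doublet has a custodial symmetry that stabilizes its vectors [9], which can be frozen in through scalar couplings [10] or made to decay through higher-dimensional operators unrelated to their production [11]. An Abelian vector can decay slowly through neutral mediators if kinetic mixing is negligible [12]. The closest construction to ours is the fermionic portal of Ref. [13]. It has the same field content, but it imposes a $Z_2$ symmetry and relies on freeze-out. In freeze-in models with such a symmetry, every frozen-out odd mediator ends up as DM, which bounds the masses from above [14]. For a charged lepton mediator this limits the DM mass to about 0.7 TeV (Section 3.2).

In this work we replace the U(1)$_X$ of Ref. [1] by SU(2)$_X$ and impose no global symmetry. We consider very small mixing angles $\theta$, for which scattering dominates production. This regime was noted in Ref. [1], but only below the electron threshold. Three processes then occur at three different orders:

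- VDM production is independent of $\theta$.
- The heavy leptons decay to SM particles at a rate proportional to $\theta^2$.
- VDM decays at a rate proportional to $g_X^2\theta^4$, where $g_X$ is the dark gauge coupling.

Our main result is that this ordering leaves a viable range of $\theta$ for every VDM mass between $2m_e$ and $10^9$ GeV. The upper end is twelve orders of magnitude above that of Ref. [1], eight above that of Ref. [8], and six above the limit on the $Z_2$-symmetric model. With TeV-scale leptons alone, the range of Ref. [1] grows by six orders of magnitude. The abundance is insensitive to the reheating temperature, and the lifetime is calculable, with no tuned kinetic mixing.

Section 2 defines the model and derives the decay widths. Section 3 computes the relic density. Section 4 establishes the allowed window and its signatures, and Section 5 concludes.

## 2 Heavy dark matter from a feebly gauged SU(2)$_X$ group

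We add to the SM an SU(2)$_X$ gauge field $\chi^a_\mu$, a scalar doublet $\Phi$ with no SM charges, and a Dirac doublet $E$ that is a weak singlet with hypercharge $-1$. Let $\Sigma=(i\sigma^2\Phi^*,\Phi)$ and $T^a=\sigma^a/2$. Up to a topological term, the most general renormalizable Lagrangian is $\mathcal L_{\rm SM}+\mathcal L_{\rm dark}+\mathcal L_{\rm portal}$, with

$$
\mathcal L_{\rm dark}=-\tfrac14\chi^a_{\mu\nu}\chi^{a\mu\nu}+\bar E(i\gamma^\mu D_\mu-M)E+|D_\mu\Phi|^2-\lambda_\Phi\big(|\Phi|^2-w^2/2\big)^2, \tag{2.1}
$$

$$
\mathcal L_{\rm portal}=-\lambda_{\Phi H}|\Phi|^2|H|^2-\big(\bar E_L\,\Sigma\,x\,e_R+{\rm h.c.}\big). \tag{2.2}
$$

Here $x$ is a complex $2\times3$ matrix acting on the three right-handed charged leptons. No kinetic mixing term is allowed.

In unitary gauge $\langle\Sigma\rangle=(w/\sqrt2)\,\mathbb 1$, and the three vectors have mass $m_\chi=g_Xw/2$. As in Ref. [1], we take $\lambda_\Phi\sim1$, so that the radial mode decouples, and we take $\lambda_{\Phi H}$ to be negligible. We write

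$$
r=m_\chi/M<1,\qquad M_{\rm TeV}=M/{\rm TeV}.
$$

The fermion mass term is $-\bar E_L(ME_R+\mu\,e_R)$ with $\mu=xw/\sqrt2$. Its singular value decomposition is

$$
\mu=M\,U\,{\rm diag}(\tan\theta_1,\tan\theta_2)\,V^\dagger,\qquad \theta_1\ge\theta_2, \tag{2.3}
$$

where $V$ is $3\times2$ with orthonormal columns. The unitary matrix $U$ can be absorbed into the fields. Each $E_{R\alpha}$ then mixes with $\ell_\alpha=\sum_iV^*_{i\alpha}e_{Ri}$ by the angle $\theta_\alpha$, and the heavy masses are $M/\cos\theta_\alpha$.

With $\theta={\rm diag}(\theta_1,\theta_2)$, and keeping each vertex at its lowest order, the interactions are

$$
\begin{aligned}
\mathcal L_{\rm int}={}&g_X\chi^a_\mu\Big[\bar E\gamma^\mu T^aE-\big(\bar\ell\,\theta T^a\gamma^\mu P_RE+{\rm h.c.}\big)+\bar\ell\,\theta T^a\theta\,\gamma^\mu P_R\ell\Big]\\
&-\sum_{i,\alpha}\big(y_iV_{i\alpha}\theta_\alpha\,\bar L_iHE_{R\alpha}+{\rm h.c.}\big),
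\end{aligned} \tag{2.4}
$$

where $y_i$ are the SM lepton Yukawa couplings. Left-handed mixing is smaller by a factor of at most $m_\tau/M$.

**Heavy lepton decays.** The last term of Eq. (2.4) gives $E_\alpha\to W\nu,\ Z\ell,\ h\ell$ in the ratio $2:1:1$. For $M\gg m_h$ the summed width is

$$
\tau_\alpha^{-1}=\frac{\theta_\alpha^2\,\bar y_\alpha^2\,M}{16\pi},\qquad \bar y_\alpha^2\equiv\sum_i y_i^2|V_{i\alpha}|^2 . \tag{2.5}
$$

We assume $(\theta_1^2-\theta_2^2)/\theta_1^2\gg y_\tau^2\approx10^{-4}$. The mass splitting then exceeds these widths, and the $E_\alpha$ are the decaying eigenstates. Below, $\theta_1\simeq\theta_2$ means equality at the percent level.

Using $\sum_a|T^a_{\beta\alpha}|^2=\frac12-\frac14\delta_{\alpha\beta}$, the width into VDM is

$$
\Gamma_{E_1\to\chi\ell}=\frac{g_X^2M}{128\pi r^2}\,(\theta_1^2+2\theta_2^2)\,F,\qquad F=(1-r^2)^2(1+2r^2)\le1, \tag{2.6}
$$

and similarly for $1\leftrightarrow2$. Because of this extra channel, $\tau_\alpha$ is an upper bound on the true lifetime.

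**VDM decays.** For massless leptons, Eq. (2.4) gives the width matrix

$$
\Gamma_{ab}=\frac{g_X^2m_\chi}{24\pi}\,{\rm Tr}\big(\theta T^a\theta\;\theta T^b\theta\big).
$$

It is diagonal, with

$$
\Gamma_{11}=\Gamma_{22}=\frac{g_X^2m_\chi}{48\pi}\,\theta_1^2\theta_2^2,\qquad
\Gamma_{33}=\frac{g_X^2m_\chi}{96\pi}\,(\theta_1^4+\theta_2^4). \tag{2.7}
$$

For $\theta_2\neq0$ no symmetry protects any of the three vectors.

Lepton masses multiply the channel $ij$ by

$$
\lambda^{1/2}(1,a_i,a_j)\Big[1-\tfrac12(a_i+a_j)-\tfrac12(a_i-a_j)^2\Big]\le1,
$$

where $a_i=m_i^2/m_\chi^2$ and $\lambda$ is the Källén function. Hence every combination of the $\chi^a$ obeys, at tree level and for any flavor structure,

$$
\tau_\chi\ \ge\ \frac{48\pi}{g_X^2m_\chi\,\theta_1^4}. \tag{2.8}
$$

**Radiative stability.** Loops cannot lower the power of $\theta$ in Eq. (2.8). At $x=0$ the theory conserves $E$ number and the custodial SU(2) of Ref. [9]. Under the resulting unbroken U(2), $\chi$ is a triplet, $E$ is a doublet, and the SM fields are singlets. The portal respects this U(2) if $\mu$ is treated as a doublet spurion. Any amplitude for $\chi\to{\rm SM}$ therefore contains at least one $\mu$ and one $\mu^\dagger$.

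At leading order in $g_X$ and $M/w$, the vector is a background field, and the rest of the theory depends on $x$ and $w$ only through $\mu$. Background gauge invariance allows operators such as

$$
(\mu^\dagger\chi_{\rho\sigma}\mu)B^{\rho\sigma},\qquad (\mu^\dagger D_\rho\mu)J^\rho_{\rm SM},
$$

where $B$ is the hypercharge field. These have dimension six, so they need no counterterm. To all orders in the SM couplings, the amplitude is thus of order $g_X\mu\mu^\dagger/M^2\sim g_X\theta^2$, up to logarithms.

The induced kinetic mixing illustrates this. Hypercharge is diagonal in the mass basis. The state $E_\alpha$ couples to $\chi^3$ with vector charge $T^3_{\alpha\alpha}(1-\theta_\alpha^2/2)$, and $\ell_\alpha$ with vector charge $T^3_{\alpha\alpha}\theta_\alpha^2/2$. For $m_\tau^2\ll|q^2|\ll M^2$ the vacuum polarization [15] gives, up to a sign,

$$
\begin{aligned}
\epsilon&=\frac{g_Xg_Y}{12\pi^2}\sum_\alpha T^3_{\alpha\alpha}\left[\Big(1-\frac{\theta_\alpha^2}2\Big)\Big(\log\frac{\Lambda^2}{M^2}-\theta_\alpha^2\Big)+\frac{\theta_\alpha^2}2\Big(\log\frac{\Lambda^2}{-q^2}+\frac53\Big)\right]\\
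&=\frac{g_Xg_Y}{48\pi^2}\,(\theta_1^2-\theta_2^2)\Big(\log\frac{M^2}{-q^2}-\frac13\Big)+\mathcal O(\theta^4).
\end{aligned} \tag{2.9}
$$

The regulator $\Lambda$ cancels because ${\rm Tr}\,T^3=0$. At smaller $q^2$ the lepton masses cut off the logarithm.

Relative to the tree coupling $g_X\theta_1^2/2$, this is an effect of size $(\alpha_Y/6\pi)\log(M^2/m_\chi^2)\lesssim2\%$ for the masses considered below. On the $Z$ pole it adds a width $|\epsilon|^2\sin^2\theta_W\,m_Z^2/\Gamma_Z$, which is a few percent of the maximal width in Eq. (2.8). We neglect both corrections.

## 3 The VDM relic density

We assume that the dark vectors are absent at reheating and that $M\ll T_R\ll w$. Hypercharge interactions keep $E$ in equilibrium.

We use Maxwell–Boltzmann statistics, entropy density $2\pi^2g_*T^3/45$, and Hubble rate $H=1.66\sqrt{g_*}\,T^2/m_{\rm Pl}$, with $m_{\rm Pl}=1.22\times10^{19}$ GeV. During production we set $g_*=110$. We fix $\alpha_Y=g_Y^2/4\pi=0.01$, slightly below its running value, which is conservative for the VDM lifetime.

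### 3.1 Freeze-in from heavy lepton scattering

At order $\alpha_Y\alpha_X$, with $\alpha_X=g_X^2/4\pi$, and at zeroth order in $\theta$, the production channels are

$$
E\bar E\to B\chi,\qquad EB\to E\chi,\qquad \bar EB\to\bar E\chi .
$$

There is no resonant $B$–$\chi$ conversion at this order, since the in-medium mixing is also proportional to ${\rm Tr}\,T^a$.

The reaction density is [16]

$$
\gamma=\frac{T}{64\pi^4}\int ds\,\sqrt s\,K_1(\sqrt s/T)\,\hat\sigma(s),\qquad
\hat\sigma=\frac1{8\pi s}\int dt\sum|\mathcal M|^2 . \tag{3.1}
$$

The amplitudes are those of QED, and the group factor is $\sum_a{\rm Tr}\,T^aT^a=3/2$. We write $\hat\sigma=48\pi\alpha_Y\alpha_X(A+C)$, where $A$ stands for annihilation and $C$ for the two Compton channels.

Integrating the Boltzmann equation over temperature with $\int_0^\infty u^3K_1(u)\,du=3\pi/2$ gives the comoving density

$$
Y_\chi=\frac{405}{16\pi^4}\,\frac{\alpha_Y\alpha_X\,m_{\rm Pl}}{1.66\,g_*^{3/2}M}\,I(r),\qquad
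I(r)=M\int\frac{ds}{s^{3/2}}\,(A+C). \tag{3.2}
$$

The integral converges at large $s$, so the yield does not depend on $T_R\gg M$.

**Annihilation.** Let $t'=M^2-t$ and $u'=M^2-u$. Without the group factor, the spin-summed amplitude is

$$
\sum|\mathcal M|^2=8g_Y^2g_X^2\left\{\frac{u'}{t'}+\frac{t'}{u'}+2(m_\chi^2+2M^2)\left[\frac{s-2M^2}{t'u'}-\frac{M^2}{t'^2}-\frac{M^2}{u'^2}\right]\right\}. \tag{3.3}
$$

Define

$$
z=\frac{2M}{\sqrt s},\qquad \beta=\sqrt{1-z^2},\qquad L=\log\frac{1+\beta}{1-\beta},\qquad \rho=\frac{m_\chi^2}{s}.
$$

Then $t',u'=\frac12(s-m_\chi^2)(1\mp\beta\cos\vartheta)$, and the angular integral gives

$$
A=(1-\rho)(L-\beta)+\frac{2\rho+z^2}{1-\rho}\Big[\Big(1-\frac{z^2}2\Big)L-\beta\Big]. \tag{3.4}
$$

At $\rho=0$ this reproduces Dirac's cross section [17], doubled because the final bosons are distinct.

We have $M\,ds/s^{3/2}=|dz|$, and

$$
\int_0^1dz\,\{1,\,z^2,\,z^4\}\,L=\Big\{\pi,\,\frac\pi6,\,\frac{3\pi}{40}\Big\},\qquad
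\int_0^1dz\,\{1,\,z^2\}\,\beta=\Big\{\frac\pi4,\,\frac\pi{16}\Big\}.
$$

The annihilation part of $I(0)$ is therefore

$$
I_A=\int_0^1dz\Big[\Big(1+z^2-\frac{z^4}2\Big)L-(1+z^2)\beta\Big]=\frac{49\pi}{60}. \tag{3.5}
$$

**Compton scattering.** For $m_\chi=0$, the Klein–Nishina cross section [17] gives, with $\zeta=M/\sqrt s$,

$$
C=-2\log\zeta\,\Big(9+3\zeta^2-\frac8{1-\zeta^2}\Big)+\frac12(1-\zeta^2)(1-\zeta^4)+8\zeta^2 . \tag{3.6}
$$

Now $M\,ds/s^{3/2}=2|d\zeta|$, and

$$
-2\int_0^1d\zeta\,\log\zeta\,\Big\{1,\ \zeta^2,\ \frac1{1-\zeta^2}\Big\}=\Big\{2,\ \frac29,\ \frac{\pi^2}4\Big\}.
$$

Hence $I_C=2\big(18+\frac23-2\pi^2+\frac{32}{105}+\frac83\big)$, and the total is

$$
I(0)=\frac{49\pi}{60}+\frac{4544}{105}-4\pi^2\approx6.36 . \tag{3.7}
$$

We use this value for $r\le0.1$.

For larger $r$ we need only a lower bound. Since $L\ge2\beta$ and $1-z^2/2\ge1/2$, both terms of Eq. (3.4) are non-negative, and $A\ge(1-\rho)A|_{\rho=0}$. Also $\rho\le r^2/4$ and $C\ge0$. Therefore

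$$
I(r)\ \ge\ \Big(1-\frac{r^2}4\Big)\frac{49\pi}{60}\ \ge\ \frac{49\pi}{80}\qquad(r\le1). \tag{3.8}
$$

**The relic condition.** Let $D\ge1$ be the factor by which later heavy-lepton decays increase the entropy. The value $\Omega_\chi h^2=0.12$ corresponds to $m_\chi Y_\chi/D=0.44$ eV. Eq. (3.2) then fixes the gauge coupling:

$$
g_X^2\,m_\chi=K\,D\,M,\qquad K=K_0\,\frac{I(0)}{I(r)}\le3.4\,K_0,\qquad K_0=5.2\times10^{-23}. \tag{3.9}
$$

In the range considered below $Y_\chi<10^{-6}$, so inverse reactions are negligible.

The constant $K_0$ is a leading-order result. Quantum statistics, thermal masses and multiple scattering will change it by a factor that we expect to be of order one. This only rescales the VDM lifetime as $1/K$, and our benchmarks have a margin of more than $10^3$.

### 3.2 Subleading decay contributions

In-equilibrium decays $E\to\chi\ell$ dominate in Ref. [1]. Their yield is [3]

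$$
Y_{\rm decay}=\frac{135\,m_{\rm Pl}}{8\pi^3\,1.66\,g_*^{3/2}M^2}\sum_\alpha4\,\Gamma_{E_\alpha\to\chi\ell}.
$$

With Eqs. (2.6) and (3.2),

$$
\frac{Y_{\rm decay}}{Y_\chi}=\frac{\pi\,(\theta_1^2+\theta_2^2)\,F}{4\,\alpha_Y\,I(r)\,r^2}. \tag{3.10}
$$

We will have $\theta_\alpha<6\times10^{-9}$ and $r>5\times10^{-7}$, so this ratio is below $0.4\%$.

The heavy leptons also freeze out before they decay. Each species annihilates with

$$
\sigma v=\Big(1+5+\frac18\Big)\frac{\pi\alpha_Y^2}{M^2},
$$

where the three terms come from $BB$, SM fermions and the Higgs doublet. The standard formula $Y=3.79\,x_f/(\sqrt{g_*}\,m_{\rm Pl}M\sigma v)$ [18] applies to each of $E_{1,2}$ and $\bar E_{1,2}$. With $g_*\approx100$ the sum is

$$
Y_E\approx1.6\times10^{-12}\,M_{\rm TeV}\,\frac{x_f}{25},\qquad x_f\approx24-\log\frac{M}{2\,{\rm TeV}} . \tag{3.11}
$$

We set $x_f=25$ when we need an upper bound.

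For $\theta_1\simeq\theta_2$, the branching ratio of $E_\alpha$ into VDM is at most $3g_X^2/(8r^2\bar y_\alpha^2)$. Let $\bar y$ be the smaller of the two $\bar y_\alpha$. The fraction of the DM produced by late decays then satisfies

$$
f_{\rm late}\le\min\left[3.7\,r\,M_{\rm TeV}^2\,,\ \ 7.3\times10^{-23}\,\frac K{K_0}\,\frac{M_{\rm TeV}^2}{r^2\,\bar y^2}\right]. \tag{3.12}
$$

The first entry uses only that a branching ratio cannot exceed one. In the second, $D$ cancels.

The situation is different in the symmetric model of Ref. [13], which corresponds to $\theta_2=0$. There $E_2$ and $\chi^{1,2}$ are odd, so every frozen-out $E_2$ yields a DM particle. Without entropy injection, $m_\chi Y_E/2\le0.44$ eV requires

$$
m_\chi M\lesssim5\times10^5\ {\rm GeV}^2,\qquad\text{and hence}\qquad m_\chi\lesssim0.7\ {\rm TeV}. \tag{3.13}
$$

This is the super-WIMP bound of Ref. [14] applied to our field content. Breaking the symmetry removes it, because both heavy leptons can then decay to SM particles.

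### 3.3 The entropy dilution limit

For large $M$ the frozen-out leptons dominate the energy density before they decay. If their lifetime is $\tau$, the entropy grows by [18,19]

$$
D\simeq\big(1+d^{4/3}\big)^{3/4}\le1+d,\qquad d=1.83\,g_d^{1/4}\,Y_EM\sqrt{\tau/m_{\rm Pl}}, \tag{3.14}
$$

where $g_d$ counts the degrees of freedom at decay. For $\tau_\alpha\le10^{-2}$ s, the largest value is reached at $\tau=10^{-2}$ s, where $g_d\approx11$. This gives

$$
D\le1+2\times10^{-7}\,M_{\rm TeV}^2 . \tag{3.15}
$$

Dilution is thus unimportant for $M\lesssim10^6$ GeV. For all $M\le10^{10}$ GeV, lepton domination begins well after VDM production has ended, so Eq. (3.2) is unaffected.

## 4 DM phenomenology and collider signatures

The mixing angles must be large enough for $E$ to decay before nucleosynthesis, and small enough for $\chi$ to escape indirect searches. We impose

$$
\tau_\alpha\le10^{-2}\ {\rm s},\qquad \tau_\chi\ge10^{30}\ {\rm s},\qquad M\ge2\ {\rm TeV}. \tag{4.1}
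$$

We first show that these conditions can be met. We then explain why they are sufficient.

### 4.1 The allowed mass window

Eliminating $\theta_\alpha$ and $g_X$ among Eqs. (2.5), (2.7) and (3.9) gives

$$
\boxed{\ \tau_{\chi^{1,2}}=\frac{3M\,\bar y_1^2\,\bar y_2^2}{16\pi KD}\ \tau_1\tau_2\ } \tag{4.2}
$$

For $K=K_0$ and $y_\tau=0.01$ this reads

$$
\tau_{\chi^{1,2}}\approx1.9\times10^{33}\,{\rm s}\ \frac{M_{\rm TeV}}{D}\,\frac{\bar y_1^2\,\bar y_2^2}{(y_\tau^2/3)^2}\,\frac{\tau_1\tau_2}{(10^{-3}\,{\rm s})^2}. \tag{4.3}
$$

The lifetime of $\chi^3$ is shorter by the factor $2\theta_1^2\theta_2^2/(\theta_1^4+\theta_2^4)$. For $m_\tau\ll m_\chi\ll M$, the VDM mass has dropped out of the relation. For lighter VDM, lepton masses only lengthen the lifetimes.

By Eqs. (2.5), (2.8) and (3.9), the two lifetime conditions hold if both angles satisfy

$$
\frac{1.8\times10^{-12}}{\bar y_\alpha\sqrt{M_{\rm TeV}}}\ \le\ \theta_\alpha\ \le\ 6.6\times10^{-9}\left(\frac{K_0}{K\,D\,M_{\rm TeV}}\right)^{1/4}. \tag{4.4}
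$$

This interval is non-empty when

$$
\bar y_\alpha\ \ge\ 2.8\times10^{-4}\left(\frac K{K_0}\,\frac D{M_{\rm TeV}}\right)^{1/4}. \tag{4.5}
$$

For $2\,{\rm TeV}\le M\le10^{10}$ GeV, Eq. (3.15) gives $D/M_{\rm TeV}\lesssim2$, and Eq. (3.9) gives $K/K_0\le3.4$. The right-hand side of Eq. (4.5) therefore never exceeds $4.6\times10^{-4}$, which is below $y_\mu\approx6\times10^{-4}$.

It is thus sufficient that $\bar y_\alpha\ge y_\mu$. This holds whenever $|V_{\tau\alpha}|\ge0.06$, and also for mixing purely with muons and taus. For a Haar-random $V$, the variable $u=|V_{\tau\alpha}|^2$ has density $2(1-u)$. The condition then holds for both $\alpha$ in more than 98% of flavor orientations.

To obtain a viable point, choose $\theta_1\simeq\theta_2$ within Eq. (4.4), evaluated with the maximal $D$ of Eq. (3.15). Then fix $g_X$ by Eq. (3.9). Together with Eqs. (3.10) and (3.12), this gives our main result. **The observed abundance is obtained, and Eq. (4.1) is satisfied, for every mass in the following ranges:**

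1. $2m_e<m_\chi<2$ TeV, with $M=2$ TeV and $\bar y_\alpha\ge y_\mu$. Here $f_{\rm late}<10^{-4}$.
2. $200\ {\rm GeV}\le m_\chi\le10^8$ GeV, with $M=10\,m_\chi$ and $\bar y_\alpha\ge y_\mu$. Here $f_{\rm late}\lesssim2\%$.
3. $10^8\ {\rm GeV}\le m_\chi\le10^9$ GeV, with $M=10\,m_\chi$ and $\bar y_\alpha^2\ge y_\tau^2/3$. Again $f_{\rm late}\lesssim2\%$.

The small decay contributions are absorbed by lowering $g_X$ slightly. In all three cases $w=2m_\chi/g_X\gtrsim100\,M$, so there is room for $M\ll T_R\ll w$. Table 1 lists examples.

| $m_\chi$ [GeV] | $M$ [GeV] | $D$ | $g_X$ | $w$ [GeV] | $\theta$ | $\tau_\chi$ [s] |
|---|---|---|---|---|---|---|
| $2\times10^{-3}$ | $2\times10^3$ | 1 | $7\times10^{-9}$ | $6\times10^5$ | $7\times10^{-10}$ | $\gtrsim4\times10^{33}$ |
| $1$ | $2\times10^3$ | 1 | $3\times10^{-10}$ | $6\times10^9$ | $7\times10^{-10}$ | $\gtrsim4\times10^{33}$ |
| $200$ | $2\times10^3$ | 1 | $2\times10^{-11}$ | $2\times10^{13}$ | $7\times10^{-10}$ | $4\times10^{33}$ |
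| $10^5$ | $10^6$ | 1 | $2\times10^{-11}$ | $9\times10^{15}$ | $3\times10^{-11}$ | $2\times10^{36}$ |
| $10^9$ | $10^{10}$ | $2\times10^6$ | $3\times10^{-8}$ | $6\times10^{16}$ | $3\times10^{-13}$ | $9\times10^{33}$ |

*Table 1. Points with $\Omega_\chi h^2=0.12$, for $\theta_1\simeq\theta_2=\theta$, $\bar y_\alpha^2=y_\tau^2/3$ and $\tau_\alpha=10^{-3}$ s. The entries follow from Eqs. (2.5), (3.9), (3.11), (3.14) and (4.3).*

The non-Abelian group is what makes this window natural. In the U(1)$_X$ model, the loop-sized mixing $\epsilon=g_Xg_Y/6\pi^2$ gives, well above threshold,

$$
\Gamma_{\chi\to e^+e^-}\simeq\Big(\frac{2\alpha}{3\pi}\Big)^2\frac{g_X^2m_\chi}{12\pi}.
$$

Production by scattering requires $g_X^2m_\chi=\frac32K_0M$, and hence $\tau_\chi\approx130\ {\rm s}/M_{\rm TeV}$. To reach $10^{30}$ s, $\epsilon$ would have to cancel to one part in $10^{14}$. Ref. [1] notes that a second, degenerate lepton of opposite charge would cancel the loop. Here gauge invariance enforces that degeneracy.

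### 4.2 Direct and indirect detection

The VDM coupling to electrons is at most $g_X\theta_1^2/2\lesssim2\times10^{-25}$. This is many orders of magnitude below the reach of absorption searches [5]. Elastic scattering through an $E$ loop has an amplitude proportional to $g_X^2$ and is also negligible.

The indirect signal is a pair of charged leptons, possibly of different flavors. The lower limits on the lifetime are roughly:

- up to $10^{25}$ s from the cosmic microwave background, for MeV to GeV masses [20];
- of order $10^{28}$ s from gamma rays and positrons, around the weak scale [21];
- approaching $10^{30}$ s at the highest masses [22].

We know of no limit on leptonic decays in our mass range that exceeds Eq. (4.1). The points in Table 1 lie at least three orders of magnitude beyond it. Larger mixing angles would bring the signal within reach.

### 4.3 Astrophysical and cosmological constraints

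**Nucleosynthesis.** Limits on hadronic decays of a subdominant relic set in at lifetimes of order $0.1$ s [23]. If $E$ dominates the energy density, $\tau_\alpha\le10^{-2}$ s reheats the plasma to at least about 7 MeV, above the bound of 4–5 MeV [24]. Any earlier baryon asymmetry is diluted by $D$. The VDM itself carries negligible energy at that time, since $Y_\chi<10^{-6}$.

**Structure formation.** The frozen-in vectors have momenta of order $T$. Their mass exceeds 1 MeV, far above the bounds of order 10 keV on such relics [25]. Vectors from late decays become non-relativistic at $T\sim2r\,T_d$, where $T_d$ is the decay temperature. They are cold in ranges 2 and 3, and make up less than $10^{-4}$ of the DM in range 1.

**Stellar cooling.** The electron coupling of Section 4.2 is more than ten orders of magnitude below stellar and supernova sensitivities at these masses.

### 4.4 Collider signatures

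At $M=2$ TeV, Eq. (4.4) implies a decay length $c\tau_E\gtrsim0.5$ km. The model therefore predicts two nearly degenerate leptons of unit charge that are stable on detector scales. Searches for highly ionizing tracks reach slightly above 1 TeV for one such lepton produced by the Drell–Yan process [26]. Our choice $M\ge2$ TeV is well above this, also with the cross section doubled.

Low-energy effects are invisible. For example,

$$
\Gamma_{\mu\to e\chi}\lesssim\frac{\theta_1^4m_\mu^3}{32\pi w^2},
$$

which corresponds to a branching ratio of about $10^{-30}$ or less.

If the heavy leptons were discovered and their lifetimes and flavor branching ratios measured, Eq. (4.2) would predict the DM lifetime.

## 5 Conclusions

We have shown that spin-1 DM frozen in by a heavy charged lepton can lie far above the electron threshold, with no imposed stabilizing symmetry and no tuned kinetic mixing. An SU(2)$_X$ gauge group makes every VDM decay amplitude proportional to $g_X\theta^2$. The heavy leptons still decay at first order in $\theta$ through SM Yukawa couplings, and production does not involve $\theta$ at all. The viable masses extend from $2m_e$ to 2 TeV for 2 TeV leptons, and to $10^9$ GeV for heavier ones. The last value is where we stopped, and is not an upper bound.

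The result has three limitations.

First, the yield is computed at leading order. The existence of the window is insensitive to this, because Eq. (4.5) depends only on $K^{1/4}$.

Second, $g_X$ and $x$ are small inputs. They are technically natural, as in Ref. [1], but we do not explain their values or the hierarchy between $w$ and the weak scale.

Third, our statements concern the renormalizable theory. An operator $(\Phi^\dagger i\overleftrightarrow{D}_\mu\Phi)J^\mu_{\rm SM}/\Lambda^2$ acts like a contribution $w^2/\Lambda^2$ to $\theta^2$. Suppose $\Lambda=m_{\rm Pl}$, with coefficients of order one and a factor $g_X$ accompanying each dark field strength. For $M=2$ TeV, Eq. (4.4) then requires $w\lesssim7\times10^{10}$ GeV, or $m_\chi\lesssim5$ GeV. This is still more than three orders of magnitude above the ceiling of Ref. [1]. Heavier VDM requires such custodial-violating operators to be suppressed.
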